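# Nonlinear Stability and Self-Similar Relaxation of an Interface Parallel to the Field in a Driven Cahn-Hilliard System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a flat interface parallel to the field in the two-dimensional driven Cahn-Hilliard equation with a general conductivity. Its stability has so far been analyzed formally and to linear order. We prove a stability criterion for the full nonlinear equation at arbitrary field strength. At weak field it yields asymptotic stability for concave and for generic cubic conductivities. Certain quartic conductivities make the interface unstable at every nonzero field. In the stable case a small localized disturbance spreads along the interface over a length $t^{2/3}$ and approaches an explicit profile. For the standard conductivity this profile is the symmetric Lévy density of index $3/2$.

**Key words:** driven Cahn-Hilliard equation, nonlinear stability, anomalous relaxation

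## 1 Introduction

When a driven lattice gas separates into two phases, it typically forms strips aligned with the field [1]. Interfaces parallel to the field are therefore the ones that survive at long times. One would like to know when a continuum model supports such an interface, and how the interface recovers from a disturbance.

Without a field these questions have rigorous answers. The kink of the Cahn-Hilliard equation is stable in one dimension [2–5]. Korvola, Kupiainen and Taskinen [6] proved stability of planar fronts in three or more dimensions and showed that a disturbance spreads over a length $t^{1/3}$. Howard [7] proved stability in two dimensions as well.

For driven systems, linear interface equations were studied in Refs. [8, 9]. Yeung et al. [10] used matched asymptotics at weak field and found that a tangential field is stabilizing for a quadratic conductivity. Laberge and Sandow [11] extended the expansion to general conductivities and obtained a linear growth rate for each orientation. For a parallel field their rate behaves as $|k|^{3/2}$ at small wave number $k$, and it is negative for cubic conductivities.

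The criterion of Ref. [11] rests on a weak field, a formal sharp interface limit and a linearization. The existing theorems do not remove these approximations. The field destroys the gradient structure and dominates the equilibrium rate $|k|^3$ at long wavelengths, however weak it is. The theory of fourth order shock fronts [12] concerns transport across the front, which is absent here. We know of no nonlinear stability theorem for this interface.

Here we prove one. We first show that the sign of one explicit number $\Gamma$, the long wave coefficient of Ref. [11], governs long waves at every field strength. If $\Gamma<0$, the interface is nonlinearly unstable. If $\Gamma>0$ and there is no growing or neutral mode with $k\neq0$, it is nonlinearly asymptotically stable. At weak field we reduce the last condition to an algebraic inequality. In the stable case, a small disturbance of mass $m$ ends up as a displacement of the interface by $-m\,t^{-2/3}G(x/t^{2/3})$, with $G$ explicit.

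The proof uses a Lyapunov functional built from the quadratic free energy and an explicit approximate left eigenfunction. The idea of balancing an energy against an equation for the front goes back to Goodman [13]. Our dissipation estimate is of the kind used in Refs. [2, 3]. For the decay we use Schonbek's Fourier splitting [14] and, as in Ref. [4], regard the interface as an absorbing wall.

Section 2 introduces the model. Section 3 derives two inequalities for a single Fourier mode. These give the linear criterion in Section 4, where we also treat particular conductivities. The nonlinear theorem is derived in Section 5, and Section 6 collects the results and their limitations.

## 2 The model

We take the model of Ref. [11] on $\mathbb R^2$, with the field along $x$ and lengths in units of the interface width:

$$\partial_t\rho=\Delta\nu-E\,\partial_x\beta(\rho),\qquad \nu=f'(\rho)-\Delta\rho,\qquad f'(\rho)=\rho(\rho-\tfrac12)(\rho-1). \tag{1}$$

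The function $\beta$ is the conductivity minus the affine function that agrees with it at $\rho=0$ and $\rho=1$. This subtraction is a change of frame. We assume that $\beta$ is smooth and that, for some $b\ge0$,

$$|\beta''(\rho)|\le C(1+|\rho|^b),\qquad B_+=\beta'(1)\ne0,\qquad B_-=\beta'(0)\neq0. \tag{2}$$

The expansion of Ref. [11] corresponds to $E\to0$ with $k$ of order $E$. Here $E>0$ is arbitrary.

The flat interface

$$U(y)=(1+e^{-y/\sqrt2})^{-1},\qquad U'=U(1-U)/\sqrt2,\qquad U''=f'(U), \tag{3}$$

is stationary for every $E$. We set

$$S=\int U'^2dy=\frac{\sqrt2}{12},\qquad I_+=\int U\beta(U)\,dy,\qquad I_-=\int(1-U)\beta(U)\,dy. \tag{4}$$

In Ref. [11], $I_+$ and $I_-$ are called $I_1$ and $I_0-I_1$.

We write $(g,h)=\int gh\,dy$, without complex conjugation, and $\|\cdot\|$ for the norm of $L^2(dy)$. A numerical subscript denotes a Lebesgue norm in all spatial variables of the function. The signs $\lesssim$ and $\simeq$ denote one-sided and two-sided bounds up to constants. We use the weight $\vartheta(y)=1/\cosh(y/2)$.

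Let $L=-\partial_y^2+f''(U)$. We decompose a perturbation as

$$z=aU'+w,\qquad (U',w)=0. \tag{5}$$

Then

$$(\bar w,Lw)\simeq\|w\|^2+\|w_y\|^2,\qquad \|w/(1+|y|)\|\lesssim\|w_y\|. \tag{6}$$

The first relation holds because $U'$ is a positive zero mode of $L$ and the essential spectrum is $[\frac12,\infty)$. The second follows from Hardy's inequality for $w-w(0)$ and from $w(0)=-(U',w-w(0))$.

For functions on the plane, with $\hat a(k)=\int e^{-ikx}a\,dx$, we use the norm

$$\|z\|_Y^2=\|w\|_{H^1(\mathbb R^2)}^2+\int(|k|^{1/2}+k^2)\,|\hat a|^2\,dk. \tag{7}$$

Let $Y$ be the completion of $H^1$ in this norm. Sobolev's inequalities give

$$\|a\|_4+\|a\|_\infty+\|a_x\|_2\lesssim\|z\|_Y\lesssim\|z\|_{H^1}. \tag{8}$$

In particular, $Y$ is embedded in every Lebesgue space with exponent in $[4,\infty)$.

## 3 Dynamics of an interface mode

The linearization of (1) about $U$ is $A=\Delta(L-\partial_x^2)-E\beta'(U)\partial_x$. We consider one mode $e^{ikx}$ with $k\ne0$, and add a current $F=(F_1,F_2)$ that will later contain the nonlinear terms:

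$$\partial_tz=A_kz+ikF_1+\partial_yF_2,\qquad A_k=(\partial_y^2-k^2)(L+k^2)-ikE\beta'(U). \tag{9}$$

The natural small parameter is

$$s=(k^2+E|k|)^{1/2}.$$

It is small for long waves at any field. In Sections 3 and 4, constants depend only on $\beta$ unless stated otherwise.

### 3.1 The free energy balance

Put $\mu=(L+k^2)z$ and $\|\nabla\mu\|^2=\|\mu_y\|^2+k^2\|\mu\|^2$. The quadratic free energy is

$$H=(\bar z,\mu)\simeq\|w_y\|^2+(1+k^2)\|w\|^2+k^2|a|^2. \tag{10}$$

We measure dissipation by

$$n^2=\|w_y\|^2+\|w_{yyy}\|^2+(k^2+k^6)\|w\|^2+k^6|a|^2,\qquad d^2=n^2+s^4|a|^2. \tag{11}$$

To compare $n$ with $\nabla\mu$, let $g=(L+k^2)w$ and $\tilde w=(\frac12+k^2)w-g$. Both are orthogonal to $U'$, and

$$(L+k^2)\tilde w=g_{yy}-(f''(U)-\tfrac12)g.$$

Testing with the conjugate of $\tilde w$ and using (6) gives $\|\tilde w\|_{H^1}\lesssim\|g_y\|$. Hence $(1+k^2)\|w_y\|\lesssim\|g_y\|$. Differentiating the definition of $g$ then gives $\|w_{yyy}\|\lesssim\|g_y\|$. Also $(1+k^2)\|w\|\lesssim\|g\|$ by (6). Since $g=\mu-k^2aU'$ and $Sk^2a=(U',\mu)$, we obtain

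$$n\lesssim\|\nabla\mu\|+k^2|a|,\qquad |k|^3|a|\lesssim\|\nabla\mu\|. \tag{12}$$

Equation (9) gives

$$\dot H=-2\|\nabla\mu\|^2+2kE\,\mathrm{Im}\!\int\beta''(U)U'\,\bar z_yz\,dy+2\,\mathrm{Re}\,(\bar\mu,ikF_1+\partial_yF_2).$$

The part of the integral proportional to $|a|^2$ is real and drops out. By (6),

$$\dot H\le-\|\nabla\mu\|^2+CE|k|\,(|a|+\|w_y\|)\|w_y\|+\|F\|^2. \tag{13}$$

Interpolation gives $\|w_y\|\le\|w\|^{2/3}n^{1/3}\le n/k^2$. Thus for $|k|\ge k_0>0$, with constants depending on $k_0$,

$$\dot H\le-(c-CE|k|^{-3})\,n^2+\|F\|^2. \tag{14}$$

For long waves the field can increase $H$, and a second quantity is needed.

### 3.2 The interface amplitude

For small $s$ we define

$$q_\pm=(k^2+2ikEB_\pm)^{1/2},\qquad \ell=U^{\sqrt2\,q_-}(1-U)^{\sqrt2\,q_+},\qquad p=(\ell,z), \tag{15}$$

taking the roots with positive real part. By (2), $\mathrm{Re}\,q_\pm\simeq|q_\pm|\simeq s$. Therefore $|\ell|\le e^{-cs|y|}$ and $\ell=1+O(s(1+|y|))$. With (6) this yields

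$$p=(1+O(s))\,a+(\ell,w),\qquad |(\ell,w)|\lesssim\min\{s^{-1/2}\|w\|,\ s^{-3/2}\|w_y\|\}. \tag{16}$$

In particular $|p-a|\lesssim s^{-3/2}d$ and $s^2|p|\lesssim d$.

By (3), $\ell'=\varphi\ell$ with $\varphi=q_-(1-U)-q_+U$. Hence

$$(\partial_y^2-k^2)\ell=-(q_++q_-)U'\ell+(\varphi^2-k^2)\ell. \tag{17}$$

We apply $L+k^2$ to this identity. The first term contributes $O(s^2\vartheta)$, because $L(U'\ell)=-2U''\ell'-U'\ell''$.

For $\pm y>0$ we have $\varphi^2-k^2=2ikEB_\pm+O(s^2\vartheta)$, and the derivatives of $\varphi^2$ are $O(s^2\vartheta)$. Since $f''(U)=\frac12+O(\vartheta)$, the second term contributes $ikEB_\pm\ell+O(s^2\vartheta+s^4|\ell|)$.

In the transpose $A_k^T=(L+k^2)(\partial_y^2-k^2)-ikE\beta'(U)$, the term $ikEB_\pm\ell$ cancels against the drift. Thus

$$|A_k^T\ell|\lesssim s^2\vartheta+s^4e^{-cs|y|},\qquad |(\ell,A_kw)|\lesssim s^2\|w_y\|,$$

where the second bound uses (6).

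On the translation mode, (17) and integration by parts give

$$(\ell,A_kU')=k^2(\ell''-k^2\ell,U')+ikE\,(\varphi\ell,\beta(U))=\lambda_0+O(s^4),$$

with

$$\lambda_0(k,E)=-Sk^2(q_++q_-)+ikE\,(I_-q_--I_+q_+). \tag{18}$$

The real part of $\lambda_0$ is the growth rate derived formally in Ref. [11] for a parallel field.

Since $|\lambda_0|\lesssim s^3$, replacing $\lambda_0a$ by $\lambda_0p$ costs $O(s^{3/2}d)$. We arrive at

$$|\dot p-\lambda_0p|\lesssim s^{3/2}d+|k|s^{-1/2}\|F_1\|+s\|F_2\|_{L^1(dy)}. \tag{19}$$

For small $s$, (12) and (13) give $\dot H\le-cd^2+Cs^4|a|^2+\|F\|^2$. Using $s^2|a|\le s^2|p|+Cs^{1/2}d$, we find

$$\dot H\le-cd^2+Cs^4|p|^2+\|F\|^2. \tag{20}$$

Both (19) and (20) hold for $s\le s_0$, where $s_0$ depends only on $\beta$.

## 4 Linear stability analysis

Let $F=0$. If $f''(U)$ is replaced by $\frac12$ in $A_k$, the numerical range lies in $\mathrm{Re}\,\lambda\le-k^2/2$. The change is relatively compact, so the spectrum of $A_k$ in $\mathrm{Re}\,\lambda\ge0$ consists of isolated eigenvalues. The semigroup $e^{tA_k}$ is analytic, so its growth rate is determined by the spectrum.

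Take $s\le s_0$ and an eigenmode with $\mathrm{Re}\,\lambda\ge0$. Then $\dot H\ge0$, and (20) gives $0<d\lesssim s^2|p|$. From (19) we get $|\lambda-\lambda_0|\lesssim s^{7/2}$.

For the converse, consider $Z=s^{1/2}|p|^2-H$. By (19), (20) and Young's inequality,

$$\dot Z\ge(2\,\mathrm{Re}\,\lambda_0-Cs^{7/2})\,s^{1/2}|p|^2.$$

For $z(0)=U'$ and small $s$ we have $Z(0)>0$. If the bracket is positive, $Z$ grows exponentially, and so does $\|z\|$. This proves the following statement.

**Theorem 1.** *There are $s_0,C>0$, depending only on $\beta$, such that for all $E>0$ and $0<s\le s_0$:*

1. *every eigenvalue of $A_k$ with $\mathrm{Re}\,\lambda\ge0$ satisfies $|\lambda-\lambda_0|\le Cs^{7/2}$;*
2. *an eigenvalue with $\mathrm{Re}\,\lambda>0$ exists if $\mathrm{Re}\,\lambda_0>Cs^{7/2}$.*

### 4.1 Fields of arbitrary strength

For fixed $E$ and $k\to0$,

$$\lambda_0=\Lambda(k)+O(|k|^{5/2}),\qquad \Lambda(k)=-|Ek|^{3/2}(\Gamma-i\Gamma'\,\mathrm{sgn}\,k), \tag{21}$$

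where

$$\Gamma=\frac{I_-B_-}{|B_-|^{1/2}}-\frac{I_+B_+}{|B_+|^{1/2}},\qquad \Gamma'=I_-|B_-|^{1/2}-I_+|B_+|^{1/2}. \tag{22}$$

By Theorem 1, $\Gamma<0$ produces growing modes at every $E>0$. If $\Gamma>0$, Theorem 1 and (14) confine eigenvalues with $\mathrm{Re}\,\lambda\ge0$ to a compact set of nonzero wave numbers. Our stability condition is:

**(S)** $\Gamma>0$, and no $A_k$ with $k\neq0$ has an eigenvalue with $\mathrm{Re}\,\lambda\ge0$.

### 4.2 Weak fields

Consider the algebraic condition:

**(W)** $\Gamma>0$, and $\mathrm{Re}\,\lambda_0(\kappa,1)<0$ for all $\kappa>0$.

The ratio $\mathrm{Re}\,\lambda_0/s^3$ depends only on $\kappa=|k|/E$. It tends to $-\Gamma$ as $\kappa\to0$ and to $-2S$ as $\kappa\to\infty$. Under (W) it is therefore bounded above by a negative constant.

Theorem 1 then excludes eigenvalues with $\mathrm{Re}\,\lambda\ge0$ for $s\le s_1$, with $s_1$ independent of $E$. If $s>s_1$ and $E\le s_1/2$, then $|k|\ge s_1/2$, and (14) excludes them for small $E$. Hence *(W) implies (S) for all sufficiently small $E>0$.*

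If instead $\mathrm{Re}\,\lambda_0(\kappa,1)>0$ for some $\kappa$, Theorem 1 with $k=\kappa E$ gives a growing mode for all small $E$.

### 4.3 Particular conductivities

For $k>0$,

$$\mathrm{Re}\,\lambda_0=-Sk^2\,\mathrm{Re}(q_++q_-)-kE\,(I_-\xi_--I_+\xi_+),\qquad \xi_\pm=\mathrm{Im}\,q_\pm. \tag{23}$$

The last bracket equals $\Gamma$ if we put $\xi_\pm=B_\pm/|B_\pm|^{1/2}$ instead. In both cases $\xi_\pm$ are the values at $B_\pm$ of one odd, strictly increasing function. The integrals below follow from $dy=\sqrt2\,dU/(U(1-U))$.

*Concave or convex conductivities.* More generally, suppose that $\beta$ has one sign on $(0,1)$. Then $I_+$, $I_-$, $B_-$ and $-B_+$ all have that sign, and (W) holds. The standard choice $\beta=\rho(1-\rho)$ gives $\Gamma=\sqrt2$ and $\Gamma'=0$.

*Cubic conductivities.* Here $\beta=\rho(1-\rho)[B_-(1-\rho)-B_+\rho]$, and

$$I_-\xi_--I_+\xi_+=\tfrac{\sqrt2}{6}\big[B_+\xi_++B_-\xi_-+(B_+-B_-)(\xi_+-\xi_-)\big]>0.$$

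So (W) holds for every cubic satisfying (2).

*Quartic conductivities.* Take

$$\beta=\rho(1-\rho)[1-\alpha\rho(1-\rho)]. \tag{24}$$

Adding a constant makes this conductivity positive on $[0,1]$ without changing (1). We find $B_\pm=\mp1$, $I_\pm=(1-\alpha/6)/\sqrt2$ and $\Gamma=\sqrt2\,(1-\alpha/6)$. Thus (W) holds for $\alpha<6$, while for $\alpha>6$ there are growing modes at every field. The stability found in Ref. [11] for cubics therefore fails in degree four.

## 5 Nonlinear stability analysis

From now on $E$ is fixed, and constants may depend on it.

### 5.1 Local solutions and instability

The difference $v=\rho-U$ solves $v_t=Av+\mathcal N(v)$, where

$$\mathcal N(v)=\Delta\big(\tfrac12f'''(U)v^2+v^3\big)-E\,\partial_x\big[\beta(U+v)-\beta(U)-\beta'(U)v\big].$$

By (2) and the embeddings of $Y$, the map $\mathcal N:Y\to H^{-2}$ is locally Lipschitz and is $O(\|v\|_Y^2)$ near zero. The operator $A$ is $-\Delta^2$ plus lower order terms with smooth bounded coefficients. Hence $e^{tA}$ maps $H^{-2}$ to $H^1$ with norm $O(t^{-3/4})$ for $t\le1$.

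The semigroup is also strongly continuous on $Y$. Indeed, any $v\in Y$ is an $H^1$ function plus a term $a_1U'$ with $\hat a_1$ supported in $[-1,1]$, and $\|A(a_1U')\|_{H^1}\lesssim\|\partial_xa_1\|_2$.

The contraction principle now gives a unique mild solution, for a time depending only on $\|v_0\|_Y$. For $v_0\in H^1$ it is continuous in $H^1$. By parabolic regularity it lies in every $H^j$ for $t>0$, which justifies the calculations below.

The time-one map is $v_0\mapsto e^Av_0+O(\|v_0\|_Y^2)$. A fixed point of a map of this form is unstable if the linear part has spectral radius greater than one [15, Theorem 5.1.5]. If some $A_k$ with $k\ne0$ has an eigenvalue $\lambda$ with $\mathrm{Re}\,\lambda>0$, wave packets concentrating at $k$ give $\|e^{tA}\|_{Y\to Y}\ge e^{t\,\mathrm{Re}\,\lambda}$. Then $U$ is nonlinearly unstable in $Y$. By density and continuous dependence, the escaping data can be taken in $H^1$.

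In the rest of this section we assume (S) and take $v_0\in H^1$.

### 5.2 Equations for a displaced interface

Write $U_a(y)=U(y+a)$. The function $h(a)=(U',U_a-U)$ has $h'(0)=S>0$. As long as $\|v\|_Y$ is small, the equation $h(a)=(U',v)$ defines a small displacement $a(x,t)$, and

$$\rho=U_a+w,\qquad (U',w)=0. \tag{25}$$

We put $z=aU'+w$ and evaluate $H$, $d$ and $p$ on its Fourier transform in $x$. Let

$$X=\|z\|_Y,\qquad D=\int d^2\,dk\simeq\|\nabla w\|_{H^2}^2+\|a_x\|_{H^2}^2.$$

The field enters here in an essential way: $D$ controls $\|a_x\|_2^2$ because $s^4\ge E^2k^2$. Since $v-z=U_a-U-aU'$,

$$\|v-z\|_{H^1}\lesssim\|a\|_4^2+\|a\|_\infty\|a_x\|_2\lesssim\|v\|_Y^2,\qquad\text{so}\quad X\simeq\|v\|_Y. \tag{26}$$

Substituting (25) in (1) gives $\nu=(L-\partial_x^2)z+N$ and $\rho_t=Az+\nabla\cdot J$, where

$$\begin{aligned}
N&=(f''(U_a)-f''(U))w+\tfrac12f'''(U_a)w^2+w^3-a_{xx}(U_a'-U')-a_x^2U_a'',\\
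J_1&=N_x-E\,[\beta(U_a+w)-\beta(U_a)-\beta'(U)w],\\
J_2&=N_y-Ea_x[\beta(U_a)-\beta(U)].
\end{aligned}$$

Term by term, $|J_1|\lesssim\vartheta T_0+T_1+T_2$ and $|J_2|\lesssim\vartheta T_0+T_1$, with

$$\begin{aligned}
T_0&=(|a|+|a_x|)(|w|+|a_x|+|a_{xx}|)+|a|(|\nabla w|+|a_{xxx}|)+|a_x|^3+(1+|a_x|)w^2,\\
T_1&=(|w|+w^2)|\nabla w|,\qquad T_2=w^2+|w|^{b+2}.
\end{aligned}$$

To estimate these terms we use (6), (8) and the Gagliardo-Nirenberg inequalities. For $X\le1$ they give the following bounds.

- The norms $\|a\|_\infty$, $\|a_x\|_2$, $\|w\|_{L^2_yL^\infty_x}$ and the Lebesgue norms of $w$ with exponent in $[2,\infty)$ are $O(X)$.
- The norms $\|a_x\|_{W^{1,\infty}}$, $\|\vartheta^{1/2}w\|_2$, $\|\vartheta^{1/2}w\|_{L^\infty_xL^2_y}$, $\|\nabla w\|_4$ and $\|\nabla w\|_{L^\infty_yL^2_x}$ are $O(D^{1/2})$.
- We have $\|a_x^3\|_2\lesssim\|a_x\|_2^2\|a_{xx}\|_2$, and $\||w|^j\|_2\lesssim\|w\|_2\|\nabla w\|_2^{j-1}$ for $j\ge2$.

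Hölder's inequality then yields

$$\|\vartheta^{1/2}T_0\|_2+\|T_1+T_2\|_2+\|T_1\|_{L^1_yL^2_x}\lesssim XD^{1/2},\qquad \|T_1+T_2\|_1\lesssim X^2. \tag{27}$$

Next, $h'(a)a_t=(U',Az+\nabla\cdot J)$. After integration by parts in $y$, the right side is $O(D^{1/2})$ in $H^{-1}(\mathbb R)$. Bounded functions with derivative in $L^2$ are multipliers of $H^{\pm1}(\mathbb R)$. Therefore

$$\|a_t\|_{H^{-1}}\lesssim D^{1/2}. \tag{28}$$

For the same reason, $\Psi=(1-\partial_x^2)^{-1}[a_t(U_a-U)]$ satisfies

$$\|\Psi(\cdot,y)\|_{H^1}+\|\Psi_y(\cdot,y)\|_{H^1}\lesssim\vartheta(y)\,XD^{1/2}.$$

Since $z_t=\rho_t-\partial_y[a_t(U_a-U)]$, we obtain the exact equation

$$z_t=Az+\nabla\cdot F,\qquad F=J+(\Psi_{xy},-\Psi), \tag{29}$$

whose Fourier modes obey (9).

Put $\Phi(k,t)=\|\hat F\|+\|\hat F_2\|_{L^1(dy)}$. By (27) and Minkowski's inequality, there is a splitting $F=F^{\rm near}+F^{\rm far}$ such that

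$$\|\Phi\|_{L^2(dk)}+\|\vartheta^{-1/2}F^{\rm near}\|_2\lesssim XD^{1/2},\qquad \|F^{\rm far}\|_1\lesssim X^2. \tag{30}$$

### 5.3 A Lyapunov functional

Let $m$ be a real parameter and put $\tilde p=p-me^{\Lambda(k)t}$. For small $k$ we have $s\simeq|k|^{1/2}$. Equations (19) and (21), with $s^2|p|\lesssim d$, give

$$|\partial_t\tilde p-\Lambda\tilde p|\lesssim|k|^{3/4}d+|k|^{1/2}\Phi. \tag{31}$$

Since $\Gamma>0$, Young's inequality gives

$$\partial_t\big(|k|^{1/2}|\tilde p|^2\big)\le-\Gamma E^{3/2}k^2|\tilde p|^2+C(|k|^{1/2}d^2+\Phi^2).$$

For $|k|\le k_0$ we define $Q_k=H+K|k|^{1/2}|\tilde p|^2$. We choose first $K$ large and then $k_0$ small, both independently of $m$. With (20) we get

$$\dot Q_k\le-c\,(d^2+k^2|\tilde p|^2)+Cm^2k^2|e^{\Lambda t}|^2+C\Phi^2.$$

For $|k|>k_0$ we have $d\simeq n$. If $|k|\ge k_1$ with $k_1$ large, we take $Q_k=H$, and (14) gives $\dot Q_k\le-cd^2+C\Phi^2$.

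In the remaining range, (12), (13) and interpolation give $\dot H\le-cd^2+C\|\hat z\|^2+\Phi^2$. By (S), each $e^{\tau A_k}$ decays exponentially. The decay is uniform on $k_0\le|k|\le k_1$, because $e^{\tau A_k}$ is norm continuous in $k$. With parabolic smoothing, the norm from $H^{-1}$ to $L^2$ is $O(\tau^{-1/4}e^{-c\tau})$. Hence

$$P_k=\int_0^\infty\|e^{\tau A_k}\hat z\|^2d\tau\quad\text{satisfies}\quad P_k\lesssim\|\hat z\|^2,\qquad \dot P_k\le-\tfrac12\|\hat z\|^2+C\Phi^2.$$

Taking $Q_k=H+K'P_k$ with $K'$ large, we again have $\dot Q_k\le-cd^2+C\Phi^2$.

Now set

$$\mathcal E_m=\int Q_k\,dk,\qquad D_m=D+\int_{|k|\le k_0}k^2|\tilde p|^2dk.$$

By (30), the terms containing $\Phi$ are absorbed when $X$ is small. Thus

$$\dot{\mathcal E}_m\le-cD_m+Cm^2t^{-2}. \tag{32}$$

By (10) and (16), $\mathcal E_0\simeq X^2$. So $\mathcal E_0$ is a Lyapunov functional for the nonlinear equation. If $\delta=\|v_0\|_Y$ is small, a continuity argument shows that the solution is global and that

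$$X(t)\lesssim\delta,\qquad \int_t^\infty D\,d\tau\lesssim X(t)^2. \tag{33}$$

### 5.4 Equations for long waves

To obtain decay we must control the long waves in the two bulk phases. Choose a smooth $\chi$ with $\chi=0$ for $y\le0$ and $\chi=1$ for $y\ge1$. Define

$$\psi_\pm=\chi(\pm y)\sin\eta y,\qquad W_\pm(k,\eta,t)=(\psi_\pm,\hat w).$$

For $0<r\le r_0=\min(1,k_0^{3/2})$ let

$$\Theta_m(r,t)^2=\sum_\pm\iint_{k^2+\eta^2\le r}|W_\pm|^2\,dk\,d\eta+\int_{|k|\le r^{2/3}}|k|^{1/2}|\tilde p|^2dk.$$

Plancherel's theorem for the sine transform and (6) give

$$\|w\|_2^2\lesssim D+\sum_\pm\iint|W_\pm|^2,\qquad \iint(k^2+\eta^2)|W_\pm|^2\lesssim D.$$

Apart from $\|w\|_2^2$ and the term in $\tilde p$, all contributions to $\mathcal E_m$ are $O(D)$. Also $|k|^{1/2}\le k^2/r$ for $|k|\ge r^{2/3}$. Hence $\mathcal E_m\lesssim r^{-1}D_m+\Theta_m^2$, and (32) becomes

$$\dot{\mathcal E}_m+c_1r\,\mathcal E_m\le C(r\,\Theta_m^2+m^2t^{-2}).$$

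Fix $j\ge2$ and choose $r=r(t)=j/(c_1t)$ for $t\ge t_j=j/(c_1r_0)$. Integration gives

$$t^j\mathcal E_m(t)\le t_j^j\,\mathcal E_m(t_j)+C\int_{t_j}^t\big[j\,\tau^{j-1}\Theta_m(r(\tau),\tau)^2+m^2\tau^{j-2}\big]d\tau, \tag{34}$$

with $C$ independent of $j$ and $m$.

It remains to bound $\Theta_m$. For $|k|,|\eta|\le1$, the inequality $|\sin\eta y|\le|\eta y|$ shows that

$$A_k^T\psi_\pm=-\omega_\pm\psi_\pm+O(|\eta|\vartheta),\qquad \omega_\pm=(k^2+\eta^2)(\tfrac12+k^2+\eta^2)+ikEB_\pm.$$

We test $w_t=Aw+A(aU')-a_tU'+\nabla\cdot F$ with $\psi_\pm$. Using (6), together with $|\psi_\pm'|\lesssim|\eta|$, we find

$$|\partial_tW_\pm+\omega_\pm W_\pm|\lesssim|\eta|\big(d+|\hat a_t|+\|\vartheta^{-1/2}\hat F^{\rm near}\|\big)+(|k|+|\eta|)\|F^{\rm far}\|_1.$$

By (28) and (30), the $L^2$ norm of the right side over $k^2+\eta^2\le r$ is $O(r^{3/4}D^{1/2}+rX^2)$. We integrate this equation and (31) in time, using $\mathrm{Re}\,\omega_\pm\ge0$ and $\mathrm{Re}\,\Lambda\le0$. For each fixed $r\le r_0$ the result is

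$$\Theta_m(r,t)\lesssim\Theta_m(r,0)+\int_0^t\big[r^{2/3}D^{1/2}+r^{1/2}\|\Phi\|_{L^2(|k|\le r^{2/3})}+rX^2\big]d\tau. \tag{35}$$

### 5.5 Relaxation of the interface

We apply (34) and (35) three times.

*Convergence.* Take $m=0$ and $j=2$, and let $e_\infty\lesssim\delta^2$ be the limit of $\mathcal E_0(t)$. We have $\Theta_0(r,0)\to0$ as $r\to0$. Since $D$ is integrable, $\int_0^tD^{1/2}=o(t^{1/2})$. Equations (30) and (35) therefore give $\limsup\Theta_0(r(t),t)\lesssim e_\infty$. Then (34) gives $e_\infty\lesssim e_\infty^2$, so $e_\infty=0$ for small $\delta$.

*Rate.* Suppose also that $v_0\in L^1$. Since $|a|\lesssim|(U',v)|$, both $\|w(0)\|_1$ and $\|z(0)\|_1$ are $O(\|v_0\|_1)$. The same bound holds pointwise for $W_\pm$ and $p$ at $t=0$. Hence $\Theta_0(r,0)\lesssim r^{1/2}\|v_0\|_1$.

Let $M=\sup_{t\le T}t^{1/2}X(t)$. For $\tau\le T$, (33) gives

$$\int_{\tau/2}^\tau D^{1/2}\lesssim\min(\delta\tau^{1/2},M),\qquad \int_{\tau/2}^\tau XD^{1/2}\lesssim\min(\delta^2\tau^{1/2},M^2\tau^{-1/2}).$$

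We sum over dyadic intervals and also use $X^2\lesssim\delta M\tau^{-1/2}$. For $t\le T$,

$$\int_0^tD^{1/2}\lesssim\delta^{1/3}M^{2/3}t^{1/6},\qquad \int_0^tXD^{1/2}\lesssim\delta M,\qquad \int_0^tX^2\lesssim\delta Mt^{1/2}.$$

Inserting these bounds in (35) and (34), with $m=0$ and $j=2$, yields

$$M\lesssim\delta+\|v_0\|_1+\delta^{1/3}M^{2/3}+\delta M.$$

For small $\delta$ it follows that $M\lesssim\delta+\|v_0\|_1$, uniformly in $T$.

*Profile.* Now take $m=\iint v_0\,dx\,dy$. Since $\int(U_a-U-aU')\,dy=0$, this is also the mass of $z(0)$. By dominated convergence, $p(k,0)\to m$ as $k\to0$, and $W_\pm(k,\eta,0)\to0$ as $\eta\to0$, uniformly in $k$. Thus $\Theta_m(r,0)=o(r^{1/2})$.

The decay rate just proved shows that $\int_0^t(D^{1/2}+X^2)=O(\log t)$ and $\int_0^\infty\|\Phi\|_{L^2}\,d\tau<\infty$. By dominated convergence again, the term containing $\Phi$ in (35) is $o(r^{1/2})$. Hence $t^{1/2}\Theta_m(r(t),t)\to0$ for each fixed $j$, and (34) gives

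$$\limsup_{t\to\infty}\,t\,\mathcal E_m(t)\le\frac{Cm^2}{j-1}.$$

Since $j$ is arbitrary, $t\,\mathcal E_m(t)\to0$.

Define

$$G_t(x)=\frac1{2\pi}\int e^{ikx+\Lambda(k)t}dk=t^{-2/3}G(x/t^{2/3}). \tag{36}$$

For $|k|\le k_0$, (16) gives

$$|\hat a-me^{\Lambda t}|\lesssim|\tilde p|+|k|^{-1/4}\|\hat w\|+|k|^{1/2}|me^{\Lambda t}|.$$

Together with (10), this shows that $\|z-mG_tU'\|_Y^2\lesssim\mathcal E_m+m^2t^{-5/3}$ for $t\ge1$. Finally, $\|v-z\|_Y=O(1/t)$ by (26). We have proved our principal result.

**Theorem 2.** *Let $E>0$, let $\beta$ satisfy (2), and let $\rho$ solve (1) with $\rho(0)=U+v_0$, where $v_0\in H^1(\mathbb R^2)$.*

1. *Assume (S). There are $\delta_0,C>0$ such that, for $\|v_0\|_Y\le\delta_0$, the solution is global, $\|\rho(t)-U\|_Y\le C\|v_0\|_Y$, and $\|\rho(t)-U\|_Y\to0$.*

2. *If in addition $v_0\in L^1$, with mass $m$ and arbitrary $L^1$ norm, then*
$$\|\rho(t)-U\|_Y\le C(\|v_0\|_Y+\|v_0\|_1)\,t^{-1/2}$$
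*and*
$$\big\|\rho(t)-U-m\,t^{-2/3}G(x/t^{2/3})\,U'(y)\big\|_Y=o(t^{-1/2}). \tag{37}$$

3. *If some $A_k$ with $k\ne0$ has an eigenvalue with positive real part, then $U$ is nonlinearly unstable in $Y$.*

*Condition (S) holds for all sufficiently small $E$ under (W), in particular for concave, convex and cubic conductivities. Instability occurs at every $E>0$ if $\Gamma<0$, and at all sufficiently small $E$ if $\mathrm{Re}\,\lambda_0(\kappa,1)>0$ for some $\kappa$.*

The estimate (37) holds in particular in $L^4(\mathbb R^2)$. There the self-similar term has norm exactly proportional to $|m|\,t^{-1/2}$, so the decay rate is sharp when $m\neq0$. For $|\Gamma'|\le\Gamma$, the function $G$ is a stable probability density of index $3/2$. For the standard conductivity, $\hat G(k)=\exp(-\sqrt2\,|Ek|^{3/2})$.

## 6 Summary

For an interface parallel to the field, we have replaced the formal linear criterion of Ref. [11] by a nonlinear stability theorem for the driven Cahn-Hilliard equation itself. The number $\Gamma$ of Eq. (22) decides the stability of long waves at any field strength. In the family (24), the interface is nonlinearly stable at weak field for $\alpha<6$ and nonlinearly unstable at every field for $\alpha>6$. A stable interface relaxes with dynamic exponent $3/2$, and to leading order it remembers only the mass of the disturbance (Eq. (37)).

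At strong field with $\Gamma>0$, the absence of growing or neutral modes on a compact range of wave numbers remains a hypothesis. We have not treated other orientations of the field, conductivities with $B_+B_-=0$, or the marginal cases in which $\Gamma=0$ or the rightmost eigenvalue is neutral.
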